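# Truces in competing urns: multi-colour competition on an arbitrary finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long-time behaviour of the competing urn scheme of Ahlberg, Griffiths, Janson and Morris on every finite connected graph, for any number of colours and arbitrary rates. Almost surely the process settles into a *truce*: monochromatic territories grow exponentially, separated by urns at which no colour has a majority. We also prove a converse. Consequently the number of surviving colours is never two, and there is a single survivor on cycles and in the associated planar growth model for all rates. This proves a conjecture of Ahlberg and Fransson. Their conjecture on hypercubes and tori is false, and we determine exactly which hypercubes and square two-dimensional tori admit coexistence.

## 1. Introduction

Let $G=(V,E)$ be a finite connected simple graph with at least two vertices and an urn at each vertex. Balls have colours in $[K]=\{1,\dots,K\}$, and each urn holds at most one colour. Every ball of colour $i$ *fires* at rate $r_i>0$: it stays in place and sends one new ball of colour $i$ to each neighbouring urn. A ball arriving in an urn of another colour annihilates with one ball there. Initial configurations are finite and nonempty.

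A colour *survives* if it is present at arbitrarily large times. The graph *admits coexistence* if, from some initial configuration, more than one colour survives with positive probability.

### Previous results

To our knowledge, the best previous results are the following. All assume equal rates.

- Ahlberg, Griffiths, Janson and Morris [2] proved that there is a single survivor on every graph when $K=2$, and on paths for every $K$. They showed that $K\ge3$ colours can coexist on $K$ triangles sharing a vertex.
- Ahlberg and Fransson [1] proved that there is a single survivor on cycles for every $K$.

As noted in [1], paths and cycles were the only graphs known to have a single survivor for $K\ge3$. The authors of [2] asked which graphs have this property, and expected their planar growth model to have a single survivor also for unequal rates. In [1], Conjecture 1 predicts a single survivor on hypercubes and tori, and Conjecture 2 predicts a single survivor on cycles with arbitrary rates.

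Both papers encode colours as signs, which makes the drift linear. This is unavailable for general graphs or unequal rates.

### New results

Write $\operatorname{sp}(H)$ for the largest adjacency eigenvalue of the induced subgraph $G[H]$, with $\operatorname{sp}(\emptyset)=0$.

**Definition.** A *truce* is a nonempty family of disjoint sets $H\subseteq V$, called *territories*, each with a colour $c(H)$ and a vector $w_H\in(0,\infty)^H$, satisfying three conditions.

- **(T1)** Each $G[H]$ is connected and has an edge, and $w_H$ is a Perron eigenvector of it. The *speed* of $H$ is $\lambda_H=r_{c(H)}\operatorname{sp}(H)$.
- **(T2)** No edge joins two different territories.
- **(T3)** Let $v$ be a *buffer*, meaning a vertex outside the territories but adjacent to one. Among the territories adjacent to $v$, keep those of largest speed. Let $m_i(v)$ be the sum of $r_iw_H(u)$ over the kept territories $H$ of colour $i$ and the neighbours $u\in H$ of $v$. Then $m_i(v)<\frac12\sum_jm_j(v)$ for every $i$.

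A truce is *trivial* if its only territory is $V$. Every nontrivial truce has a buffer, and every buffer is adjacent to three territories with equal speeds and distinct colours.

Let $Z_{vi}(t)$ be the number of balls of colour $i$ at $v$ at time $t$.

**Theorem 1.** *For every $G$, $K$, rates and initial configuration, there is almost surely a (random) truce such that*
$$e^{-\lambda_Ht}Z_{v,c(H)}(t)\to w_H(v)\qquad\text{for every territory $H$ and every $v\in H$,}$$
*while every other urn holds at most $e^{o(t)}$ balls.*

The *remainder* $R$ of a truce is the set of vertices that are neither in a territory nor buffers. Call the truce *secure* if $(\max_ir_i)\operatorname{sp}(R)<\min_H\lambda_H$. This holds in particular when $R$ spans no edge.

**Theorem 2.** *Given a secure truce and $\epsilon>0$, there is an initial configuration from which, with probability at least $1-\epsilon$, all its territories are territories of the limiting truce, with the same colours and with weights within $\epsilon$.*

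Thus coexistence requires a nontrivial truce, and a nontrivial secure truce suffices. The conditions (T1)–(T3) are sharp, since any truce becomes secure when its remainder is deleted from the graph. We do not decide the case of graphs that have nontrivial truces but no secure one. That case does not arise in the classifications below.

A *tripod* is one of the four seven-vertex graphs consisting of three disjoint edges and a further vertex joined to one or both ends of each.

**Corollary 3.** *For every $K$ and all rates, the following hold almost surely.*

1. *The number of surviving colours is not two. In particular, two colours never coexist.*
2. *If $G$ has no induced tripod, there is a single survivor. This covers all claw-free graphs, so Conjecture 2 of [1] is true.*
3. *If all ratios $r_i/r_j$ with $i\ne j$ are transcendental, there is a single survivor on every graph.*
4. *Consider the growth model of [2] on $\mathbb Z^2$, in which a vacant site takes colour $i$ at rate $r_i$ if it has one neighbour of that colour, and instantly if it has two. From a finite nonempty configuration, exactly one colour occupies infinitely many sites.*

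**Corollary 4.** *Let the rates be equal and $K\ge3$.*

1. *The torus $\mathbb Z_n^2$, $n\ge3$, admits coexistence if and only if $12\mid n$, or $4\mid n$ and $K\ge4$.*
2. *The hypercube $Q_d$ admits coexistence if and only if $d\ge5$, or $d=4$ and $K\ge4$. The torus $\mathbb Z_n^d$ admits coexistence whenever $d\ge3$ and $4\mid n$.*
3. *No connected induced subgraph of $G$ admits coexistence if and only if $G$ has no induced tripod.*
4. *Deciding whether a graph admits coexistence is NP-hard. Some graph admits coexistence with $K+1$ colours but not with $K$.*

Parts 1 and 2 disprove Conjecture 1 of [1].

### Method

The process follows a piecewise linear flow along which a quadratic energy increases. The inequalities defining this flow are a graph analogue of those for segregated densities in reaction–diffusion systems [4, 5].

There are two main difficulties. The flow has equilibria with no growth, and the process must escape them (Section 4). We must also exclude unstable equilibria and ties (Section 5). Pemantle's non-convergence theorem [7] and its nonsmooth extensions [3, 6] require smoothness or a nondegeneracy condition that fails at ties. We instead shift the process by an amount comparable to its noise, using a change of measure, and take a second difference of the energy. Lévy's 0–1 law is used as in [2].

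For a different model, with absorbing empty sites, survival of a non-interacting set of components was proved in [8].

## 2. The fluid flow

A *coordinate* is a pair $a=(v,i)$, and $r_a=r_i$. On $\mathbb R^{V\times[K]}$ use the inner product $\langle x,y\rangle=\sum_ar_ax_ay_a$ and its norm $|\cdot|$. For a set $A$ of coordinates or vertices, $x_A$ is $x$ with all other entries set to zero. Define
$$(Bx)_{vi}=\sum_{u\sim v}\Big(r_ix_{ui}-\sum_{j\ne i}r_jx_{uj}\Big),\qquad p_v(x)=\sum_{u\sim v}\sum_jr_jx_{uj},\qquad b_{vi}(x)=x_{vi}-\sum_{j\ne i}x_{vj}.$$
The operator $B$ is self-adjoint, as is its compression $B_Ax=(Bx)_A$ to $\mathbb R^A$. Balls arrive at $v$ at rate $p_v(Z)$.

An arrival of colour $i$ raises $b_{vi}(Z)$ by one, and any other arrival changes it by $\pm1$. Hence
$$\text{the drift of $b_a(Z)$ is at least $(BZ)_a$, with equality if $Z_a>0$.}\tag{1}$$

Write $\chi(X)=\limsup_{t\to\infty}t^{-1}\log|X(t)|$. Comparison with a branching process shows that $Z$ does not explode and that $\chi(Z)<\infty$. Positive constants $C,c,\kappa$ depend only on $G$, the rates and the parameter $\mu$ below, unless otherwise indicated.

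We need versions of the flow in which some coordinates are forbidden and others may take either sign. A *pattern* $P=(S,A)$ consists of sets of coordinates $S\subseteq A$ such that:

- **(P1)** If $(v,i)\in S$, it is the only element of $A$ at $v$.
- **(P2)** If $(v,i),(v,j)\in A$ are distinct, $u\sim v$ and $(u,k)\in S$, then $k\in\{i,j\}$.

Let $\mathcal X_P$ be the set of $x\in\mathbb R^A$ with at most one nonzero entry at each vertex and with $x_a\ge0$ for $a\notin S$. The *full pattern* is $(\emptyset,V\times[K])$, and we write $\mathcal X$ for its cone. By (P2), for $x\in\mathcal X_P$ and distinct $(v,i),(v,j)\in A$,
$$(Bx)_{vi}+(Bx)_{vj}=-2\sum_{u\sim v}\sum_{k\ne i,j}r_kx_{uk}\le0,\tag{2}$$
since every $x_{uk}$ in the sum is nonnegative.

Define $D(x)\in\mathbb R^A$ by setting, for $a=(v,i)\in A$,
$$D(x)_a=\begin{cases}(Bx)_a&\text{if }a\in S\text{ or }x_a>0,\\ (Bx)_a^+&\text{if }a\notin S\text{ and }x_v=0,\\ 0&\text{otherwise.}\end{cases}$$

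Put $d_v(x,y)=\sum_i|x_{vi}-y_{vi}|$. If $a=(v,i)$, $x_a\ge y_a$, and $x_{vj}=0\le y_{vj}$ for all $j\ne i$, then
$$d_v(x,y)=b_a(x)-b_a(y).\tag{3}$$

**Lemma 5.** *For each $x\in\mathcal X_P$ there is a unique locally Lipschitz path $x(t)=\Phi_tx$ in $\mathcal X_P$ starting at $x$ with $\dot x=D(x)$ almost everywhere. The maps $\Phi_t$ are positively homogeneous and $Ce^{Ct}$-Lipschitz. For $a\in A$ and almost every $t$,*
$$\tfrac{d}{dt}b_a(x)\ge(Bx)_a,\quad\text{with equality if $a\in S$ or $x_a>0$.}\tag{4}$$

*Proof.* For Lipschitz paths in $\mathcal X_P$, (4) is equivalent to $\dot x=D(x)$. This is clear on $S$. At any other vertex $v$, we have $\dot x_v=0$ almost everywhere on $\{x_v=0\}$, and there both conditions say that $(Bx)_{vi}\le0$ for all $(v,i)\in A$. On $\{x_{vi}>0\}$ both say that $\dot x_{vi}=(Bx)_{vi}$, since the remaining inequalities follow from (2).

For existence, replace $Bx(t)$ on each interval $[kh,(k+1)h]$ by the constant vector $Bx(kh)$. This problem has an explicit solution. A coordinate in $S$ moves at constant velocity. Any other positive coordinate does so until it reaches zero. An empty vertex fills with the allowed colour of positive velocity if there is one; by (2) there is at most one. These paths are uniformly Lipschitz on bounded intervals. The integrated form of (4) passes to a subsequential uniform limit as $h\to0$.

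Let $x,y$ be two solutions with $d_v(x,y)>0$ at some time. After exchanging them if necessary, $x_a>y_a$ for some $a$ at $v$. Then (3) holds at nearby times, and (4) gives $\dot d_v\le(B(x-y))_a$. Gronwall's inequality gives the Lipschitz bound and uniqueness. Homogeneity follows from that of $D$. ∎

Fix $\mu\ge0$ and set
$$F(x)=F_\mu(x)=\langle x,(B-\mu)x\rangle,\qquad D_\mu(x)=D(x)-\mu x,\qquad\Psi_t=e^{-\mu t}\Phi_t,\qquad\Psi=\Psi_1.$$
The flow $\Psi_t$ has velocity $D_\mu$. Each entry of $D_\mu(x)$ is either zero or the corresponding entry of $(B-\mu)x$, and it is the latter on the support of $x$. Therefore
$$\tfrac{d}{dt}F(\Psi_tx)=2|D_\mu(\Psi_tx)|^2,\qquad\tfrac{d}{dt}|\Psi_tx|^2=2F(\Psi_tx).\tag{5}$$
By Cauchy–Schwarz,
$$2|\Psi_tx-x|^2\le t\,\big(F(\Psi_tx)-F(x)\big).\tag{6}$$

The next lemma regularises $F$ so that errors cost only their square.

**Lemma 6.** *There are $\kappa\in(0,1)$ and a function $\mathcal E$ on $\mathcal X_P$ with $|\mathcal E(x)|\le C|x|^2$ such that, for all $x,y\in\mathcal X_P$,*
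$$F(y)\le\mathcal E(x)+C|x-y|^2,\qquad F(\Psi x)\ge\mathcal E(x)+\kappa|\mathcal E(x)|.\tag{7}$$

*Proof.* Let $q=(B-\mu)x$ and $J=\operatorname{supp}x$. Then
$$q_a=D_\mu(x)_a\ \text{ on }S\cup J,\qquad q_a\le C|D_\mu(x)|\ \text{ on }A.\tag{8}$$
For the inequality, the only case to check is $a=(v,i)$ with $x_{vj}>0$ for some $j\ne i$. There (2) and $\mu\ge0$ give $q_{vi}\le-q_{vj}$.

Since $y_a-x_a\ge0$ outside $S\cup J$, it follows that
$$F(y)-F(x)=2\langle q,y-x\rangle+F(y-x)\le C|D_\mu(x)||y-x|+C|y-x|^2.\tag{9}$$
The spectral theorem, applied to the finitely many operators $B_J-\mu$, gives the Łojasiewicz-type inequality
$$|F(x)|\le C|(B_J-\mu)x|^2\le C|D_\mu(x)|^2.\tag{10}$$

Put $g^2=\int_0^1s^2|D_\mu(\Psi_sx)|^2ds$ and $\mathcal E(x)=F(\Psi x)-g^2$. Clearly $|\mathcal E(x)|\le C|x|^2$. By (5) and integration by parts, $\int_0^12sF(\Psi_sx)\,ds=F(\Psi x)-2g^2$. Applying (9) to $\Psi_sx$ and $\Psi_sy$ gives
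$$F(y)\le\int_0^12sF(\Psi_sy)\,ds\le F(\Psi x)-2g^2+Cg|x-y|+C|x-y|^2,$$
which implies the first inequality in (7).

Some $s\in[\frac12,1]$ has $|D_\mu(\Psi_sx)|^2\le8g^2$. By (5), $0\le F(\Psi x)-F(\Psi_sx)\le8g^2$. Thus (10) yields $|\mathcal E(x)|\le Cg^2$, which gives the second inequality. ∎

For any sequence $x_n\in\mathcal X_P$, define its *errors* $\varepsilon_n=|x_{n+1}-\Psi x_n|$ and write $\mathcal E_n=\mathcal E(x_n)$. By (7), $\mathcal E_{n+1}\ge(1\pm\kappa)\mathcal E_n-C\varepsilon_n^2$ for both signs. Iterating, for $m\le n$,
$$\mathcal E_m\le(1+\kappa)^{m-n}\mathcal E_n+C\sum_{j=m}^{n-1}(1+\kappa)^{m-j}\varepsilon_j^2,\tag{11}$$
$$\mathcal E_n\ge(1-\kappa)^{n-m}\mathcal E_m-C\sum_{j=m}^{n-1}(1-\kappa)^{n-1-j}\varepsilon_j^2.\tag{12}$$
If $|x_n|\le e^{o(n)}$, letting $n\to\infty$ in (11) gives
$$\mathcal E_m\le C\sum_{j\ge m}(1+\kappa)^{m-j}\varepsilon_j^2.\tag{13}$$

For a path $\xi$ in $\mathcal X_P$, define
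$$\operatorname{err}(\xi)=\limsup_{n\to\infty}\frac1n\log\sup_{0\le s\le1}|\xi(n+s)-\Phi_s\xi(n)|.$$

**Lemma 7.** *If $\mu=\chi(\xi)\in(0,\infty)$ and $\operatorname{err}(\xi)<\mu$, then $e^{-\mu t}\xi(t)\to x$, where $x\ne0$ and $D_\mu(x)=0$. In particular, $\mu$ lies in the finite set $\Sigma$ of eigenvalues of compressions of $B$.*

*Proof.* The sequence $x_n=e^{-\mu n}\xi(n)$ is subexponential and has exponentially small errors. By (12) and (13), $|\mathcal E_n|$ is exponentially small. Put $y_n=\Psi x_n$. Then $|y_n-x_{n+1}|=\varepsilon_n$ and $|\Psi y_n-x_{n+2}|\le C\varepsilon_n+\varepsilon_{n+1}$. By (6) and (7),
$$2|\Psi y_n-y_n|^2\le\mathcal E_{n+2}-\mathcal E_n+C(\varepsilon_n^2+\varepsilon_{n+1}^2).$$
So $x_n$ converges exponentially fast to a point $x$ with $\Psi x=x$. By (5), $\Psi_sx=x$ for all $s$, and $D_\mu(x)=0$. Hence $e^{-\mu t}\xi(t)\to x$ exponentially fast. If $x$ were zero, we would have $\chi(\xi)<\mu$. ∎

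## 3. Estimates for the urn process

Given a pattern, let $V_A$ be the set of vertices carrying a coordinate of $A$. Let $A^\partial$ be the set of coordinates outside $A$ whose vertex lies in or is adjacent to $V_A$. For $\rho\ge1$, call a configuration $z$ *$\rho$-good* if
$$z_a>0\text{ on }S,\qquad z_a\le\rho\text{ on }A^\partial,\qquad p_v(z)\le\rho^2\text{ on }V_A.$$

**Lemma 8 (tracking).** *If $\sigma\le T$ is a stopping time before which $Z$ is $\rho$-good, then*
$$\mathbb E_z|Z_A(\sigma)-\Phi_\sigma z_A|^2\le C_T\rho^2.$$
*For the full pattern, $\mathbb E_z|Z(\sigma)-\Phi_\sigma z|^2\le C_T|z|$ for every stopping time $\sigma\le T$.*

Stopping when the distance first reaches a given level gives the corresponding maximal inequalities.

*Proof.* Let $x=\Phi_tz_A$, $d_v=d_v(Z(t),x)$ and $\phi=\sum_{v\in V_A}((d_v-\rho)^+)^2$. Suppose that $Z$ is $\rho$-good and $d_v>\rho$. There are two cases.

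- Some $a$ at $v$ has $x_a>Z_a$. Then $x_a>0$ and $d_v=b_a(x)-b_a(Z)$.
- Otherwise $d_v=Z_a-x_a$ for some $a$ with $Z_a>0$. Goodness forces $a\in A$, and $d_v=b_a(Z)-b_a(x)$.

Since $d_v>1$, (3) shows that the relevant formula remains valid at nearby times and after one arrival. By (1) and (4), the drift of $d_v$ is at most $|(B(Z-x))_a|\le C(\sqrt\phi+\rho)$.

Jumps of $d_v$ have size at most one and occur at rate at most $p_v(Z)$. Thus $\phi$ has drift at most $C(\phi+\rho^2)+\sum_{v\in V_A}p_v(Z)$. It follows that $e^{-Ct}(\phi+\rho^2)$, stopped at $\sigma$, is a supermartingale. We may assume that $z$ is good, so $\phi(0)=0$, and the first bound follows.

For the full pattern, take $\rho=1$ and use the supermartingale $e^{-Ct}(\phi+\sum_aZ_a)$. ∎

**Lemma 9 (suppression).** *Let $a=(v,i)$, $0<\beta\le\nu$ and $\rho\ge1$. Suppose that $(BZ)_a\le-\beta$ and $p_v(Z)\le\nu$ before a stopping time $\tau$. Outside an event of probability at most $2(1+T\beta/\rho)e^{-\rho\beta/(6\nu)}$,*
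$$Z_a(t)\le(Z_a(0)-\beta t/2)^++4\rho\qquad\text{for all }t\le T\wedge\tau.$$

*Proof.* Let $Y$ count the arrivals at $v$ of colour $i$ minus the other arrivals. The martingale $Y-\int(BZ)_a\,dt$, stopped at $\tau$, has jumps of size at most one and variance rate at most $\nu$.

Divide time into blocks of length $h=2\rho/\beta$. By Bernstein's martingale inequality, the probability that the martingale moves by $\rho$ from its starting value within a given block is at most
$$2e^{-\rho^2/(2\nu h+2\rho)}\le2e^{-\rho\beta/(6\nu)}.$$
If this happens in no block, then $Y(t)-Y(s)\le3\rho-\beta(t-s)/2$ for $s\le t\le T\wedge\tau$.

While $Z_a>0$, its increments are those of $Y$. Apply the last bound from the most recent jump of $Z_a$ from $0$ to $1$, or from time $0$ if there is none. ∎

**Lemma 10.** *The following hold almost surely.*

1. *For every pattern and every $\gamma>0$: if eventually $Z_a>0$ on $S$, and $\chi(Z_{A^\partial})\le\gamma$ and $\chi(Z_A)\le2\gamma$, then $\operatorname{err}(Z_A)\le\gamma$.*
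2. *For all $0<\mu\le\lambda$ in $\Sigma$ and $a=(v,i)$: if $\chi(p_v(Z))\le\lambda$, $e^{-\mu t}Z_a\to0$, and $e^{-\mu t}(BZ)_a$ has a negative limit, then $\chi(Z_a)\le\lambda-\mu$.*

*Proof.* (1) Let $\gamma'>0$ be rational. By Lemma 8, the probability that $Z$ is $e^{\gamma'n}$-good on $[n,n+1]$ while its tracking error there exceeds $ne^{\gamma'n}$ is $O(n^{-2})$. Apply Borel–Cantelli and let $\gamma'\downarrow\gamma$.

(2) For an integer $m$, apply Lemma 9 on $[n,n+2]$ with
$$\beta=e^{\mu n}/m,\qquad\nu=e^{(\lambda+1/m)n},\qquad\rho=e^{(\lambda-\mu+2/m)n}.$$
The failure probabilities are summable in $n$. For large $m$ and then large $n$, the hypotheses hold throughout the interval and $Z_a(n)\le\beta/2$. So eventually $Z_a\le4\rho$ on $[n+1,n+2]$. Let $m\to\infty$. ∎

**Lemma 11 (shifting).** *Let $\theta$ be an integer vector supported on a set $J$ of coordinates. Let $T\le\infty$, and let $\ell(t)>\max_a|\theta_a|$ be continuous. Let $\mathcal A$ be a measurable set of paths on $[0,T]$, all satisfying $z_a(t)\ge\ell(t)$ for $a\in J$. If $z_a\ge\ell(0)$ on $J$, then*
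$$\mathbb P_{z+\theta}(Z-\theta\notin\mathcal A)^2\le\mathbb P_z(Z\notin\mathcal A)\exp\Big(|\theta|^2\int_0^T\frac{dt}{\ell(t)}\Big).$$

*Proof.* Compare $Z$ under $\mathbb P_z$ with $Z-\theta$ under $\mathbb P_{z+\theta}$, stopping each when the lower bound first fails. Until then, a state $x$ and its shift $x+\theta$ have the same support, so every firing has the same effect on both. The firing rates are $q_a=r_ax_a$ and $q_a'=r_a(x_a+\theta_a)$ respectively.

If $L$ is the likelihood ratio, then $L^2\exp(-\int\sum_{a\in J}(q_a'-q_a)^2/q_a\,dt)$ is a nonnegative local martingale under $\mathbb P_z$. The integrand is at most $|\theta|^2/\ell(t)$. This bounds $\mathbb E_zL^2$, and Cauchy–Schwarz finishes the proof. ∎

## 4. The process grows exponentially

**Proposition 12.** *Almost surely $\chi(Z)>0$.*

*Proof.* Take $\mu=0$ and, unless stated otherwise, the full pattern. Let $h(z)=\mathbb P_z(\chi(Z)\le0)$.

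From any configuration, finitely many firings of one colour along a spanning tree remove all other colours. The one-colour process grows exponentially almost surely [2, Proposition 2.1]. Hence $h(z)<1$ for every $z$.

**Step 1: an energy bound.** We show that
$$h(z)\ge\tfrac12\quad\Longrightarrow\quad F(x)\le C\big(|z|+|x-z|^2\big)\ \text{ for all }x\in\mathcal X.\tag{14}$$

Choose $\alpha>0$ with $e^{2\alpha}<1+\kappa$. Let $x_j=Z(j)$ and $N_j=|x_j|$. Lemma 8 gives $\mathbb E[\varepsilon_j^2/N_j]\le C$. So for a suitable constant $L$, with probability greater than $\frac12$ we have $\varepsilon_j^2\le Le^{\alpha j}N_j$ for all $j$.

Fix a trajectory with this property and with $\chi(Z)\le0$. Let $k$ maximise $e^{-\alpha k}N_k$. Then $N_j\le e^{\alpha(j-k)}N_k$ and $e^{\alpha k}\le N_k/N_0$, so
$$\varepsilon_j^2\le Le^{2\alpha(j-k)}N_k^2/N_0.$$
By (13), $\mathcal E_k\le CN_k^2/N_0$. If $k\ge1$, then (5) and (7) give
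$$|\Phi_1x_{k-1}|^2\le N_{k-1}^2+2F(\Phi_1x_{k-1})\le(e^{-2\alpha}+C/N_0)N_k^2.$$
But $|\Phi_1x_{k-1}|\ge(1-\sqrt{L/N_0})N_k$. Thus either $k=0$ or $N_0\le C$. In both cases $\mathcal E(z)\le C|z|$, and (7) gives (14).

**Step 2: a Lyapunov function.** Fix a smooth nondecreasing $\psi:[0,\infty)\to[0,1]$ that vanishes exactly on $[0,1]$ and equals $1$ on $[2,\infty)$. Put $\varphi(s)=\int_0^s2u(2\psi(u)-1)\,du$. Thus $\varphi(s)=-s^2$ on $[0,1]$, and $\varphi(s)-s^2$ is constant on $[2,\infty)$. For a small $\delta\in(0,1)$, define
$$N=|z|,\qquad\omega=\delta\sqrt N,\qquad f(z)=\sum_ar_a\omega^2\varphi(z_a/\omega),\qquad y_a=z_a\psi(z_a/\omega).$$
Then $f$ is bounded below, $y\in\mathcal X$ and $|z-y|\le C\omega$. The constants $C,c$ below do not depend on $\delta$.

We bound the drift $\mathcal Gf(z)$. The derivative of $\omega^2\varphi(s/\omega)$ with respect to $\omega^2$ is bounded, and a firing changes $N$ by $O(1)$. So the variation of $\omega$ contributes at most $C\delta^2N$.

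With $\omega$ fixed, each arrival changes one coordinate by $\pm1$. The first-order Taylor terms vanish when $z_a=0$, and they sum to
$$2\langle2y-z,Bz\rangle=2F(y)-2F(z-y).$$
Hence
$$\mathcal Gf(z)\le2F(y)+C\delta^2N+\sum_vc_vp_v(z),\tag{15}$$
where $c_v$ bounds the second-order remainder of an arrival at $v$. We can always take $c_v\le C$. Since $\varphi''=-2$ on $[0,1]$, we can take $c_v=-c$ when $\omega\to\infty$ and $v$ holds at most $(1+o(1))\omega$ balls.

**Claim.** *If $\delta$ is small enough, there is $\epsilon>0$ such that $\mathcal Gf(z)\le-1$ whenever $h(z)>1-\epsilon$.*

The claim implies the proposition. If $h\not\equiv0$, Lévy's 0–1 law provides $z$ with $h(z)>1-\epsilon/2$. Started there, the nonnegative martingale $1-h(Z(t))$ stays below $\epsilon$ forever with probability at least $\frac12$. But the claim and the lower bound on $f$ show that it reaches $\epsilon$ in finite expected time, a contradiction.

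Suppose the claim fails for a given $\delta$. Take a sequence of configurations $z$ with $h(z)\to1$ and $\mathcal Gf(z)>-1$. All limits below are along this sequence. Since $h<1$, we have $N\to\infty$. By (15),
$$F(y)\ge-CN.\tag{16}$$
Pass to a subsequence along which $z/N$ converges. Call a coordinate *heavy* if its limit is positive. Let $\Gamma$ be the set of vertices adjacent to a vertex with a heavy coordinate.

**Step 3: the process hardly moves.** Fix $T$. By the maximal inequality, with probability tending to one, $h(Z(t))\ge\frac12$ for all $t$. By Lemma 8, $N^{-1/2}\sup_{t\le T}|Z(t)-\Phi_ty|$ is tight.

Apply (14) at a value of $Z(T)$ that has $h\ge\frac12$ and lies within $C_T\sqrt N$ of $\Phi_Ty$. This gives $F(\Phi_Ty)\le C_TN$. Then (6) and (16) give $|\Phi_ty-y|\le C_T\sqrt N$ for $t\le T$. Consequently
$$N^{-1/2}\sup_{t\le T}|Z(t)-z|\quad\text{is tight for each }T.\tag{17}$$

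For an integer $T$, let $\mathcal A$ be the set of paths on $[0,T+1]$ that stay in $\{h\ge\frac12\}$ and within $N^{2/3}$ of $z$. We have shown that $\mathbb P_z(\mathcal A)\to1$.

**Step 4: the urns in $\Gamma$ are suppressed.** Let $a=(u,j)$ be heavy and $e_a$ its coordinate vector. Fix $s>0$ and let $\theta=\pm\lfloor s\sqrt N\rfloor e_a$. Lemma 11, with $\ell=z_a/2$, gives $\mathbb P_{z+\theta}(Z-\theta\in\mathcal A)\to1$.

Consider $x_n=Z(n)$ on this event. By Lemma 8, the errors satisfy $\mathbb E[\varepsilon_n^2;Z-\theta\in\mathcal A]\le CN$ for $n\le T$. By (14) at $Z(T+1)-\theta$,
$$\mathcal E_T\le F(\Phi_1x_T)\le C(N+\varepsilon_T^2+s^2N).$$
Taking expectations in (11) yields $\mathcal E(z+\theta)\le CN+C(1+\kappa)^{-T}s^2N$. Choose $T$ large in terms of $s$. Then eventually $\mathcal E(z+\theta)\le CN$, with $C$ independent of $s$.

By (7), for both signs of $\theta$,
$$F(x)\le C\big(N+|x-y-\theta|^2\big)\qquad(x\in\mathcal X).\tag{18}$$
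As $F(e_a)=0$, we have $F(y+\theta)+F(y-\theta)=2F(y)$. With (16) and (18), this gives $F(y+\theta)\ge-CN$.

Let $v\sim u$ and $i\in[K]$. In $y+\theta$, add mass $\sqrt N$ of colour $i$ at $v$, annihilating any other colour first. Since $F$ vanishes on vectors supported at one vertex, (2) shows that $F$ increases by at least $c\sqrt N\,(B(y+\theta))_{vi}$ whenever this quantity is positive. So (18) gives $(B(y+\theta))_{vi}\le C\sqrt N$.

Choose the sign for which $(B\theta)_{vi}>0$. Then eventually $(By)_{vi}\le(C-cs)\sqrt N$. As $s$ is arbitrary,
$$(By)_{vi}/\sqrt N\to-\infty\qquad(v\in\Gamma,\ i\in[K]).\tag{19}$$

By (14) and (16), lowering $y_{vi}$ by $\min(y_{vi},\sqrt N)$ increases $F$ by at most $CN$. Thus (19) forces $|y_\Gamma|=o(\sqrt N)$. By the choice of $\psi$, every urn in $\Gamma$ holds at most $(1+o(1))\omega$ balls in $z$.

**Step 5: the energy is small.** By (17) and (19), there is a sequence $L\to\infty$ such that, with probability tending to one, $(BZ)_{vi}\le-L\sqrt N$ on $[0,T+1]$ for all $v\in\Gamma$ and all $i$. Apply Lemma 9 with $\beta=L\sqrt N$, $\nu=CN$ and $\rho=\omega/8$. With probability tending to one, each urn in $\Gamma$ holds at most $2\omega$ balls throughout $[0,T+1]$.

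On $\mathcal A$ we also have $p_v(Z)=o(N)$ for $v\notin\Gamma$. So with probability tending to one, $\mathcal A$ occurs and $Z$ is $2\omega$-good on $[0,T+1]$ for the pattern $S=\emptyset$, $A=(V\setminus\Gamma)\times[K]$.

Use this pattern and the sequence $x_n=Z_A(n)$. On the event just described, the errors have second moments at most $C\omega^2$, and (14) at $Z(T+1)$ gives $\mathcal E_T\le C(N+\varepsilon_T^2)$. By (11),
$$\mathcal E(z_A)\le C\omega^2+C(1+\kappa)^{-T}N.$$
Choose $T$ large in terms of $\delta$. Then (7) gives $F(y_A)\le C\delta^2N$. By (19),
$$F(y)=F(y_A)+2\langle y_\Gamma,By\rangle-F(y_\Gamma)\le C\delta^2N+o(N).$$

Finally, $\sum_{v\notin\Gamma}p_v(z)=o(N)$, whereas $\sum_vp_v(z)\ge cN$. By Step 4 we may take $c_v=-c$ on $\Gamma$. So (15) gives
$$\mathcal Gf(z)\le(C\delta^2-c+o(1))N.$$
For small $\delta$ this contradicts $\mathcal Gf(z)>-1$, proving the claim. ∎

## 5. Proof of Theorem 1

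Let $\partial U$ denote the set of vertices outside $U$ with a neighbour in $U$.

**Proposition 13.** *Fix $U\subseteq V$. Almost surely on the event that $\chi(Z_{\partial U})\le0$ and $\lambda=\chi(Z_U)>0$, we have $e^{-\lambda t}Z_U(t)\to W\ne0$. Moreover, for each colour $i$ and each connected component $H$ of $\{v:W_{vi}>0\}$:*

1. *$(W_{vi})_{v\in H}$ is a Perron eigenvector of $G[H]$, and $r_i\operatorname{sp}(H)=\lambda$.*
2. *Every $v\in U\cap\partial H$ satisfies $W_v=0$, $\chi(Z_v)\le0$, and $(BW)_{vj}<0$ for all $j$.*

*Proof.* Put $\gamma=\lambda/2$, the growth exponent of the noise. Lemmas 10(1) and 7, for the pattern $P_U=(\emptyset,U\times[K])$, give the limit $W\ne0$ with $D_\lambda(W)=0$ and $\lambda\in\Sigma$.

**Step 1: refining patterns.** Suppose that $x\in\mathcal X_P$ and $D_\mu(x)=0$ with $\mu>0$. By (8), $(B-\mu)x$ is nonpositive on $A$ and vanishes on $S\cup\operatorname{supp}x$. Define
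$$P[x]=\big(S\cup\operatorname{supp}x,\ \{a\in A:((B-\mu)x)_a=0\}\big).$$
This is a pattern. If $x_{vi}>0$, then (2) gives $(Bx)_{vj}\le-\mu x_{vi}<0$ for every other allowed colour $j$ at $v$, which proves (P1). If two colours remain allowed at $v$, the sum in (2) vanishes term by term, which proves (P2).

Let $P_0=(S_0,A_0)=P_U[W]$. Lemma 10(2) gives
$$\chi(Z_a)\le0\qquad\text{for }a\in(U\times[K])\setminus A_0.\tag{20}$$

Say that the trajectory *obeys* a pattern $P=(S,A)$ with $S_0\subseteq S\subseteq A\subseteq A_0$ if eventually $Z_a>0$ on $S$, and $\chi(Z_a)<\gamma$ for all $a\in(U\times[K])\setminus A$. It obeys $P_0$. Choose an obeyed pattern $P$ with $|A\setminus S|$ minimal, breaking ties by a fixed order.

Define subspaces of $\mathbb R^S$ by
$$\mathcal L_==\{e\in\mathbb R^{S_0}:B_{A_0}e=\lambda e\},\qquad\mathcal L_<=\bigoplus_{\mu<\lambda}\{e\in\mathbb R^S:B_Ae=\mu e\}.$$
Let $\mathcal L=\mathcal L_=\oplus\mathcal L_<$, and let $\Pi$ be the orthogonal projection of $\mathbb R^A$ onto $\mathcal L^\perp$. Then $\Pi W=0$. The map $\Pi$ commutes with $B_A$ and changes only coordinates in $S$, so it preserves $\mathcal X_P$.

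For $e\in\mathcal L$ we have $D(x+e)=D(x)+B_Ae$. Also $D(x)-B_Ax$ vanishes on $S$, so it is orthogonal to $\mathcal L$. These two facts give $D(\Pi x)=\Pi D(x)$. Hence $\Pi$ commutes with the flow of $P$.

**Step 2: the projected process is at the noise scale.** We claim that
$$\chi(\Pi Z_A)\le\gamma.\tag{21}$$
By Lemma 10(1), $\operatorname{err}(\Pi Z_A)\le\gamma$. If $\mu=\chi(\Pi Z_A)>\gamma$, Lemma 7 gives $e^{-\mu t}\Pi Z_A\to x\ne0$ with $D_\mu(x)=0$. Since $\Pi W=0$, we have $\mu<\lambda$.

For $a\in A\setminus S$,
$$Z_a=(\Pi Z_A)_a,\qquad(BZ)_a=(B\Pi Z_A)_a+o(e^{\gamma t}).$$
So $Z_a$ is eventually positive if $x_a>0$. If instead $a$ is removed in passing to $P[x]$, Lemma 10(2) gives $\chi(Z_a)\le\lambda-\mu<\gamma$. Thus the trajectory obeys $P[x]$.

By minimality, $P[x]=P$. This says that $x\in\mathbb R^S$ and $B_Ax=\mu x$, so $x\in\mathcal L$. But $x\in\mathcal L^\perp$ and $x\ne0$, a contradiction.

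**Step 3: no unstable direction remains.** The triple $(\lambda,P_0,P)$ takes finitely many values. Fix one that has positive probability. We prove the deterministic statement
$$F_\gamma(\Pi\eta)\le0\qquad\text{for all }\eta\in\mathbb R^{S_0}.\tag{22}$$

For a large enough integer $m$, the following event $\mathcal B$ has positive probability: (21) holds, and for all $t\ge m$,
$$Z_a\ge e^{\lambda t}/m\text{ on }S_0,\qquad Z_a>0\text{ on }S,\qquad|Z_A|\le me^{\lambda t},\qquad|Z_{A^\partial}|\le e^{\gamma t}.$$
Use Lemma 6 with the pattern $P$ and $\mu=\gamma$, and set $x_n=e^{-\gamma n}\Pi Z_A(n)$. Lemma 8 gives $\mathbb E[\varepsilon_n^2;\mathcal B]\le C_m$ for $n\ge m$. By (12) and Fatou's lemma,
$$\liminf_n\big(\mathcal E(x_n)^-+\varepsilon_n^2\big)<\infty\quad\text{almost surely on }\mathcal B.\tag{23}$$

Fix $s\in\mathbb Z$ and choose $\theta_n\in\mathbb Z^{S_0}$ with $e^{-\gamma n}\theta_n\to s\eta$. Given the history up to time $n$, let $Z'$ be an urn process started at time $n$ from $Z(n)+\theta_n$.

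By Lévy's law, the conditional probability of $\mathcal B$ tends to one almost surely on $\mathcal B$. The quantity $|\theta_n|^2\int_n^\infty me^{-\lambda t}dt$ is bounded in $n$. So Lemma 11 shows the following, almost surely on $\mathcal B$ and for all large $n$: with conditional probability at least $\frac12$, the path $Z'-\theta_n$ satisfies the conditions defining $\mathcal B$ from time $n$ onwards.

On that event the sequence $e^{-\gamma j}\Pi Z'_A(j)$, $j\ge n$, is subexponential. By Lemma 8 its errors have second moments at most $C_m$ there. This constant does not depend on $s$, since $|\theta_n|=o(e^{\lambda n})$. Taking conditional expectations in (13), we obtain
$$\limsup_n\mathcal E(x_n+e^{-\gamma n}\Pi\theta_n)\le C_m\quad\text{almost surely on }\mathcal B.\tag{24}$$

Put $y_n=\Psi x_{n-1}$. The points $y_n\pm s\Pi\eta$ lie in $\mathcal X_P$, because $\Pi\eta\in\mathbb R^S$. By (7), and by (24) for $s$ and $-s$,
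$$2F_\gamma(y_n)+2s^2F_\gamma(\Pi\eta)=F_\gamma(y_n+s\Pi\eta)+F_\gamma(y_n-s\Pi\eta)\le C_m+C\varepsilon_{n-1}^2$$
for all large $n$. Also $F_\gamma(y_n)\ge\mathcal E(x_{n-1})$. By (23), $s^2F_\gamma(\Pi\eta)$ is therefore bounded above on $\mathcal B$ by a finite random variable that does not depend on $s$. This proves (22).

**Step 4: identifying the limit.** Let $\eta=W_{H\times\{i\}}$. Any neighbour of $H$ outside $H$ that is occupied in $W$ has a colour other than $i$. So $(B\eta)_{vi}\ge(BW)_{vi}=\lambda\eta_{vi}$ for $v\in H$, and hence $F_\lambda(\eta)\ge0$.

Write $\eta=\eta_=+\eta_<+\Pi\eta$ according to the invariant subspaces $\mathcal L_=$, $\mathcal L_<$ and $\mathcal L^\perp$. Then
$$0\le F_\lambda(\eta)=F_\lambda(\eta_<)+F_\gamma(\Pi\eta)-\gamma|\Pi\eta|^2.$$
The form $F_\lambda$ is negative definite on $\mathcal L_<$. By (22), $\eta_<=\Pi\eta=0$. Therefore $B_{A_0}\eta=\lambda\eta$, which gives (1).

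If $v\in U\cap\partial H$, then $(B\eta)_{vj}\ne0=\lambda\eta_{vj}$ for every $j$. So no coordinate at $v$ belongs to $A_0$. The definition of $A_0$ and (20) give (2). ∎

*Proof of Theorem 1.* Almost surely, Proposition 13 holds for all $U$ simultaneously. By Proposition 12 it applies to $U_0=V$.

Whenever it applies to $U_k$, with exponent $\lambda_k$, declare its components $H$ to be territories, with weights given by $W$. Obtain $U_{k+1}$ by deleting these territories and their neighbours from $U_k$. Every vertex of $\partial U_{k+1}$ was deleted as such a neighbour at some stage, so $\chi(Z_{\partial U_{k+1}})\le0$.

Stop if $\chi(Z_{U_{k+1}})\le0$. Otherwise the proposition applies again. In that case $\lambda_{k+1}<\lambda_k$, since $e^{-\lambda_kt}Z_{U_{k+1}}\to0$ while $e^{-\lambda_{k+1}t}Z_{U_{k+1}}$ has a nonzero limit.

The procedure terminates and gives (T1), (T2) and the stated asymptotics. For a buffer $v$, let $k$ be the first stage with a territory adjacent to $v$. Then $v\in U_k$, and the fastest territories adjacent to $v$ are those of stage $k$. The inequalities $(BW)_{vj}<0$ at that stage are exactly (T3). ∎

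## 6. Proof of Theorem 2

We may assume that $\epsilon$ is small. Let $r^*=\max_ir_i$, and let $M_H$ be the adjacency matrix of $G[H]$. Choose $0<\alpha<\alpha'<\min_H\lambda_H$ with $r^*\operatorname{sp}(R)\le\alpha$. Perron vectors of the components of $R$ give a positive vector $\pi$ on $R$ with $r^*M_R\pi\le\alpha\pi$.

Start at a large integer time $t_0$, with $\lfloor e^{\lambda_Ht_0}w_H(v)\rfloor$ balls of colour $c(H)$ at each $v\in H$ and no other balls. Let $n(t)$ be the vector of urn sizes. Let $\tau$ be the first time at which one of the following fails:

- (a) $\|e^{-\lambda_Ht}n_H(t)-w_H\|_2<\epsilon$ for every territory $H$;
- (b) $n_v(t)<e^{\alpha t}$ for every buffer $v$;
- (c) $\pi\cdot n_R(t)<e^{\alpha't}$.

Before $\tau$, each territory keeps its colour. The vector $u=e^{-\lambda_Ht}n_H-w_H$ then has drift $(r_{c(H)}M_H-\lambda_H)u+O(e^{(\alpha-\lambda_H)t})$ and variance rate $O(e^{-\lambda_Ht})$. The matrix is negative semidefinite, so the drift of $\|u\|_2^2$ is at most $O(e^{(\alpha-\lambda_H)t})$. Similarly, the drift of $e^{-\alpha't}\pi\cdot n_R$ is at most $O(e^{(\alpha-\alpha')t})$. By Markov's inequality, the probability that $\tau<\infty$ and (a) or (c) fails at $\tau$ tends to zero as $t_0\to\infty$.

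Let $v$ be a buffer and $\lambda$ the largest speed adjacent to it. By (T3), before $\tau$ we have $(BZ)_{vi}\le-c'e^{\lambda t}$ for all $i$ and $p_v(Z)\le C'e^{\lambda t}$, with constants depending on the truce. Apply Lemma 9 on each interval $[k,k+2]$, $k\ge t_0$, with $\rho=e^{\alpha k}/5$. Its initial term vanishes throughout the first interval, and on $[k+1,k+2]$ in the later ones. The sum of the failure probabilities tends to zero as $t_0\to\infty$. This handles (b).

Thus $\mathbb P(\tau=\infty)\to1$. On this event the urns of each $H$ grow at exponential rate $\lambda_H$ and their outside neighbours grow more slowly. So $H$ is a territory of the truce in Theorem 1, and (a) bounds its weights. ∎

## 7. Proofs of the corollaries

### Corollary 3

If the limiting truce is trivial, one colour survives. Otherwise some buffer $v$ is adjacent to three territories with distinct colours and equal speeds. This proves (1). It also proves (3), because adjacency eigenvalues are algebraic.

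In each of the three territories, choose an edge with an end adjacent to $v$. By (T2), these edges and $v$ induce a tripod. Every tripod contains an induced claw $K_{1,3}$, so (2) follows.

For (4) we use the encoding of [2, Section 4] and [1, Section 6]. The occupied set becomes connected in finite time. If its outer boundary then has $k\ge2$ monochromatic arcs, it is encoded by an urn configuration on the cycle of length $2k+4$. Each boundary edge of colour $i$ corresponds to a ball of colour $i$. Until an arc disappears, growth across that edge corresponds to the firing of that ball.

This correspondence holds move by move, so it is valid for arbitrary rates. By (2), an arc disappears in finite time. Repeating the argument, one colour eventually surrounds all the others. ∎

### Corollary 4

**(1)** Lift the colours of a nontrivial truce on $\mathbb Z_n^2$ to a periodic partial colouring of $\mathbb Z^2$. It has three properties:

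- adjacent coloured sites have the same colour;
- every coloured site has a coloured neighbour;
- an uncoloured site with a coloured neighbour sees at least three colours.

For a unit lattice vector $e$, call $(v,e)$ a *fork* if $v$ is uncoloured and its three neighbours other than $v-e$ have three distinct colours. A fork exists, and by symmetry we may take $v=(0,0)$ and $e=(0,1)$.

The sites $(\pm1,1)$ each see two colours, so they are uncoloured. Hence $(0,2)$ has the colour of $(0,1)$, and $(\pm1,2)$ can have no other colour. So the third colour seen by $(\pm1,1)$ is at $(\pm2,1)$, and both $((\pm1,1),-e)$ are forks. Repeating the argument, both $((\pm2,0),e)$ are forks. Now $(0,2)$ and $(2,2)$ have different colours, so $(1,2)$ is uncoloured. Since $(1,1)$ is also uncoloured, $((1,2),e)$ is a fork.

By periodicity, the set of $v$ for which $(v,e)$ is a fork therefore contains the group $\Lambda+n\mathbb Z^2$, where
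$$\Lambda=\langle(2,0),(1,2)\rangle=\{(x,y):y\equiv2x\pmod4\}.$$
This set does not contain the coloured site $(0,2)$, which is the element of order two in $\mathbb Z^2/\Lambda\cong\mathbb Z_4$. Hence $n\mathbb Z^2\subseteq\Lambda$, so $4\mid n$.

Any three consecutive sites of the zigzag $(-1,0),(0,1),(1,0),(2,1),\dots$ have distinct colours. If $K=3$, these colours have period exactly three, so $3\mid n$.

Conversely, suppose that $4\mid n$, that $k\in\{3,4\}$ divides $n$, and that $K\ge k$. Give $(x,y)$ weight $1$ and colour $x\bmod k$ whenever $y-2x\equiv1$ or $2\pmod4$. The coloured sites form non-adjacent vertical edges. Every other site has exactly three coloured neighbours, with colours $x-1,x,x+1$. This is a truce with empty remainder, and Theorem 2 applies.

**(2)** For $d\le3$, $Q_d$ has no induced matching with three edges, and hence no induced tripod. The case $Q_4=\mathbb Z_4^2$ is covered by (1).

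The even vertices of $Q_4$ form four antipodal pairs, and each odd vertex has one neighbour in each pair. Give the pairs colours $1,2,3,3$ and weights $2,2,1,1$. Every odd vertex then sees weight $2$ of each colour.

Let $G'$ be any connected graph with an edge. In the Cartesian product $Q_4\,\square\,G'$, take the territories $\{v\}\times V(G')$ for even $v$. Weight each by the weight of $v$ times a fixed Perron vector of $G'$. This is a truce with empty remainder. Taking $G'=Q_{d-4}$ handles $d\ge5$. For $\mathbb Z_n^d$, first pull the colours and weights back along $\mathbb Z_n^2\to\mathbb Z_4^2$, then take $G'=\mathbb Z_n^{d-2}$.

**(3)** One direction is Corollary 3(2). For the other, give the three edges of a tripod distinct colours. Put weight $2$ on both ends of an edge joined once to the centre, and weight $1$ on both ends of an edge joined twice. This is a secure truce.

**(4)** Let $X$ be a connected graph with an edge. Build $G$ as follows. For each $x\in V(X)\cup E(X)$, take a pair $T_x$ of adjacent vertices. For each edge $e=uv$ of $X$, add a *hub* joined to all six vertices of $T_u,T_v,T_e$. Join all hubs to each other.

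We claim that $G$ admits coexistence if and only if $X$ is $K$-colourable. A proper colouring of $X$ extends to the pairs so that each hub sees three colours. With unit weights this is a secure truce.

Conversely, take a nontrivial truce. The neighbourhood of a non-hub is a clique, so only hubs can be buffers. Suppose that a territory $H$ contains a hub. It then contains the adjacent pairs, so $\operatorname{sp}(H)\ge2$. Every other territory contains no hub, so it is a pair and has smaller speed. A buffer adjacent to $H$ would violate (T3). Hence $H=V$, a contradiction.

So all territories are pairs. A hub adjacent to one of them needs all three of its pairs to be territories of distinct colours. As $X$ is connected, this gives a proper $K$-colouring of $X$, proving the claim.

NP-hardness follows from that of $K$-colourability. The last assertion follows by taking $X$ to be the complete graph on $K+1$ vertices. ∎
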